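\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathsf s}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title[Separable deformations of alternating group algebras]
{A global separable deformation of the alternating group algebra,
and a stable Donald--Flanigan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Donald--Flanigan problem for the alternating groups.
A single deformation of $\Z A_n$ becomes separable in every characteristic,
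including $2$, and has the matrix sizes of $\C A_n$.
We also prove the conjecture in a stable form for all finite groups, and
we prove its analogue for all finite-dimensional restricted Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Donald and Flanigan \cite{DF} proposed a substitute for Maschke's theorem in the
modular case: the group algebra $kG$ of a finite group should always have a
separable deformation. Such a deformation is a {\it strong} solution of the
Donald--Flanigan (DF) problem if it has the same matrix sizes as $\C G$.
Gerstenhaber and Schaps \cite{GS97} asked for still more, namely a {\it global}
solution. This is one deformation of $\Z G$ which serves all primes at once.

Solutions are known for groups whose $p$-Sylow subgroup is cyclic \cite{S} or
normal and abelian \cite{GS96}, for dihedral blocks \cite{ES}, and for the
infinite families of finite real reflection groups \cite{GS97,GGS}. Barnea and
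Ginosar \cite{BG} deformed the quaternion group algebra, which had been taken for
a counterexample. Their method was extended to the generalized quaternion groups
\cite{G} and to a family of metacyclic groups \cite{GA}.

For the symmetric group, the Hecke algebra is a global solution \cite{GS97}.
Its alternating subalgebra \cite{M,BM} deals with $A_n$ when $2$ is invertible,
but that construction breaks down in characteristic $2$. To our knowledge this
case has remained unsolved. Our main result settles it, in the global form.

\begin{thmA}
For every $n\geq2$ there is a deformation $[\Z A_n]_t$ of $\Z A_n$ over $\Z[[t]]$
such that $[\Z A_n]_t\otimes_{\Z[[t]]}k((t))$ is separable for every field $k$.
Over the algebraic closure of $k((t))$, its simple components have the same
dimensions as those of $\C A_n$.
\end{thmA}

The other two results put no restriction on the group or the Lie algebra.
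In both, $k$ is any field of characteristic $p>0$. The first says that the
conjecture holds for every finite group after an elementary abelian $p$-group is
adjoined.

\begin{thmB}
Let $G$ be a finite group.
\begin{enumerate}
\item There is a finite $G$-set $X$ such that $k[C_p^X\rtimes G]$ has a separable
deformation.
\item If $G$ has order $p^r$, then $k[G\times C_p^r]$ deforms to the full matrix
algebra $M_{p^r}(k((t)))$.
\item If $N$ is a normal subgroup of index $p^r$ in $G$ and $kN$ has a separable
deformation, then so does $k[G\times C_p^r]$.
\end{enumerate}
\end{thmB}

Part (3) performs the inductive step sought in \cite{GA}, at the cost of a direct
factor. For infinitesimal group schemes of height one, no extra factor is needed.

\begin{thmC}
Let $\g$ be a finite-dimensional restricted Lie algebra over $k$. Every reduced
enveloping algebra $U_\chi(\g)$, and in particular the restricted enveloping
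algebra $u(\g)$, has a separable deformation.
\end{thmC}

For a finite $p$-group $P$, the graded algebra associated with the radical
filtration of $kP$ is a restricted enveloping algebra \cite{Q}. It therefore always
has a separable deformation. Theorems B and C do not decide the conjecture for an
arbitrary $kG$ itself, and we do not claim that the solutions in Theorem B are
strong.

\section{Preliminaries}\label{pre}

Let $B$ be an algebra which is free of finite rank over a commutative ring $D$.
A {\it deformation} of $B$ is a $D[[t]]$-algebra $\Lambda$, free of finite rank,
with $\Lambda/t\Lambda\simeq B$. When $D=k$ is a field, we say that $B$ deforms to
$\Lambda\otimes k((t))$, and we call the deformation {\it separable} if this
algebra is separable. We count the coordinates of $1$ among the structure
constants of an algebra. Two standard facts will be used.

First, a module-finite algebra is separable if and only if its fibres at all
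maximal ideals are separable \cite[Theorem II.7.1]{DI}. It follows that
separability is an open condition on the scheme of structure constants over $\Z$.
Thus, for each $d$, there are finitely many {\it test polynomials} with integer
coefficients such that a $d$-dimensional algebra over a field is separable exactly
when one of them is non-zero on its structure constants.

The second is Tits' deformation theorem \cite[(68.17)]{CR}. Let $\Lambda$ be an
algebra, free of finite rank over a domain $D$, and let $D\to F$ be a homomorphism
to a field. If $\Lambda\otimes\Frac D$ and $\Lambda\otimes F$ are separable, then
they have the same matrix sizes over the algebraic closures.

\begin{lemma}\label{even}
If a $\Z/2$-graded algebra $B=B^+\oplus B^-$ over a field is separable, then so is
$B^+$. This holds in every characteristic.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Let $I$ be a left ideal of
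$B^+$. The left ideal $BI=I\oplus B^-I$ of $B$ has a right identity, whose even
component is a right identity of $I$. So every left ideal of $B^+$ is generated by
an idempotent.
\end{proof}

The next lemma merges two successive deformations. It is a variant of the tempered
deformations of \cite[\S2]{GGS}. Let $D$ be $\Z$ or a field, let $\mathfrak m$ be a
maximal ideal of $D$, and put $\kappa=D/\mathfrak m$. Let $O$ be the localization of
$D[[t,h]]$ at the prime ideal $(\mathfrak m,h)$, and let $L=\Frac\kappa[[t,h]]$.

\begin{lemma}\label{merge}
Let $\Lambda$ and $\Lambda'$ be algebras which are free of finite rank over
$D[[t]]$ and $O$, respectively. Suppose that
$\Lambda'/h\Lambda'\simeq\Lambda\otimes O/hO$ and that $\Lambda'\otimes_OL$ is
separable. Then for all large $m$ there is a free $D[[t]]$-algebra $\Lambda^{(m)}$
whose structure constants agree with those of $\Lambda$ modulo $t^m$, and such that
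$\Lambda^{(m)}\otimes\kappa((t))$ is separable.
\end{lemma}

\begin{proof}
Lift a basis of $\Lambda$ to $\Lambda'$. The structure constants of $\Lambda'$ take
the form $c+hf/g$. Here $c\in D[[t]]$ is the corresponding constant of $\Lambda$,
$f\in D[[t,h]]$, and $g$ is a common denominator such that $g_0:=g(t,0)$ is non-zero
modulo $\mathfrak m$. The substitution $h\mapsto t^mg_0^2$ takes $g$ to $g_0$ times
a unit of $D[[t]]$. Hence it takes $c+hf/g$ into $c+t^mD[[t]]$. The resulting
constants define $\Lambda^{(m)}$.

Some test polynomial has value $w/g^r$ on $\Lambda'$, where $w\in D[[t,h]]$ has
non-zero image $\bar w\in\kappa[[t,h]]$. Write $\bar w=h^ew_1$ with
$w_1(t,0)\neq0$. For large $m$ the substitution does not annihilate $w_1$, and so
this test polynomial is non-zero on $\Lambda^{(m)}\otimes\kappa((t))$.
\end{proof}

\section{Sketch of the construction}

The algebra $\Z A_n$ is the even part of $\Z S_n$, graded by the sign. It is natural
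to deform $\Z S_n$ while keeping this grading. In characteristic $2$, however,
separability and the grading are in conflict already for $S_2$ (see
\S\ref{example}). We use two parameters to handle them one at a time.

In \S\ref{Sn} we construct a deformation $\HH$ of $\Z S_n$ over $\Z[[t,h]]$. It
alters both the quadratic and the braid relations. The quotient $\HH_0=\HH/h\HH$ is
graded, and its even part $\HH_0^+$ is a deformation of $\Z A_n$ which is separable
in every odd characteristic. For $h\neq0$ the grading is lost, but $\HH$ is
separable in characteristic $2$ as well.

In \S\ref{two} we localize at $(2,h)$ and split $\HH$ into summands of two kinds.
A summand of the first kind is already separable. A summand of the second kind
contains a central unit which is odd at $h=0$. Because of this unit, the even part
of the summand at $h=0$ is also a {\it quotient} of it. The quotient, unlike the
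subalgebra, persists when $h\ne0$. This gives a second deformation of $\HH_0^+$.

In \S\ref{sep} the two deformations are merged into $[\Z A_n]_t$. Theorems B and C
are proved in \S\ref{stable} and \S\ref{lie}, which rely only on \S\ref{pre}.

\section{A deformation of $\Z S_n$}\label{Sn}

\subsection{}
Put $R=\Z[[t,h]]$ and
$$q(u,v):=1+tuv+h(u+v-1).$$
We deform the integers $j\in\Z$ to polynomials $u_j\in\Z[t,h]$, defined by
\begin{equation}\label{rec}
u_0=0,\qquad u_1=1,\qquad u_{j+1}+u_{j-1}=(2+t)u_j+h.
\end{equation}
Let $\bar u_j\in\Z[t]$ be the value of $u_j$ at $h=0$.

\begin{lemma}\label{contents}
\begin{enumerate}
\item $(u_j-v)^2-q(u_j,v)=(v-u_{j-1})(v-u_{j+1})$.
\item $\bar u_{-j}=-\bar u_j$, and $\bar u_j$ is monic of degree $j-1$ for $j\geq1$.
\item $u_j+u_{-j}\equiv h\bar u_j \pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of (1) is a monic quadratic in $v$ whose roots add up to
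$(2+t)u_j+h$. By (\ref{rec}), if one of $u_{j\pm1}$ is a root, then (1) holds.
The polynomial $(u-v)^2-q(u,v)$ is symmetric and vanishes at $(u_0,u_1)$, so (1)
follows by induction in both directions. Part (2) is immediate from (\ref{rec}).
Both sides of (3) satisfy $w_{j+1}+w_{j-1}\equiv tw_j \pmod 2$, and they agree for
$j=0,1$.
\end{proof}

Call a homomorphism from $R$ to a field {\it admissible} if the $u_j$ have distinct
images. By (2) and (3), the following maps are admissible:
\begin{equation}\label{adm}
R\to\Frac R,\qquad R\to\Frac\F_2[[t,h]],\qquad
R\to\F_p((t))\quad(h\mapsto0,\ p\text{ odd}).
\end{equation}

\subsection{}
Let $R'$ be obtained from $R$ by inverting all $u_a-u_b$ with $a\ne b$. For a
partition $\lambda$ of $n$, let $V_\lambda$ be the free $R'$-module with a basis
$v_\s$ indexed by the standard tableaux $\s$ of shape $\lambda$. The {\it content}
$c_i(\s)$ is the column index minus the row index of the cell containing $i$.
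Write $\sigma_i=(i,i+1)$. We recall some elementary properties of standard
tableaux.
\begin{itemize}
\item A tableau, including its shape, is determined by its sequence of contents.
\item Any three consecutive entries have distinct contents.
\item The tableau $\sigma_i\s$ is standard exactly when
$|c_i(\s)-c_{i+1}(\s)|\geq2$, and such moves connect all standard tableaux of a
given shape.
\end{itemize}

The elements $q(u_a,u_b)$ are units of $R$. For $a\neq b$ put
$$\phi(a,b):=\frac1{q(u_a,u_b)}-\frac1{(u_a-u_b)^2},\qquad
\gamma(a,b):=\begin{cases}
0&|a-b|=1,\\ 1&b\geq a+2,\\ \phi(a,b)&a\geq b+2.\end{cases}$$
By Lemma \ref{contents}(1), $\phi(a,b)=0$ when $|a-b|=1$, while for $|a-b|\geq2$ it
is non-zero under every admissible homomorphism. In particular
$\gamma(a,b)\gamma(b,a)=\phi(a,b)$ in all cases.
Define operators on $\bigoplus_\lambda V_\lambda$ by
\begin{equation}\label{ops}
\begin{gathered}
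x_iv_\s:=u_{c_i(\s)}v_\s,\qquad
\psi_iv_\s:=\gamma(c_i(\s),c_{i+1}(\s))\,v_{\sigma_i\s},\\
T_i:=\psi_i+(x_{i+1}-x_i)^{-1},\qquad q_i:=q(x_i,x_{i+1}).
\end{gathered}
\end{equation}

\begin{proposition}\label{relations}
These operators satisfy
\begin{gather}
x_1=0,\qquad x_ix_j=x_jx_i,\qquad T_ix_j=x_jT_i\quad(j\neq i,i+1),\label{r1}\\
x_{i+1}T_i-T_ix_i=1=T_ix_{i+1}-x_iT_i,\label{r2}\\
q_iT_i^2=1,\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\label{r3}\\
q_iq_{i+1}(T_iT_{i+1}T_i-T_{i+1}T_iT_{i+1})=tx_{i+1}+h.\label{r4}
\end{gather}
\end{proposition}

\begin{proof}
By definition, $\psi_ix_j=x_{\sigma_i(j)}\psi_i$ and
$\psi_i^2=q_i^{-1}-(x_{i+1}-x_i)^{-2}$, and $\psi_i$ commutes with $\psi_j$ for
$|i-j|>1$. This gives (\ref{r1})--(\ref{r3}).

For (\ref{r4}) we write $1,2,3$ in place of $i,i+1,i+2$. If these entries have
contents $a,b,c$ in $\s$, then both $\psi_1\psi_2\psi_1$ and $\psi_2\psi_1\psi_2$
send $v_\s$ to $\gamma(a,b)\gamma(a,c)\gamma(b,c)v_{\sigma_1\sigma_2\sigma_1\s}$.
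Hence they are equal. Put
$$\xi=(x_2-x_1)^{-1},\qquad\eta=(x_3-x_2)^{-1},\qquad\zeta=(x_3-x_1)^{-1},$$
so that $\xi\eta=\zeta(\xi+\eta)$. Expanding the products gives
$$T_1T_2T_1=\Psi+\zeta\psi_1^2+\xi^2\eta,\qquad
T_2T_1T_2=\Psi+\zeta\psi_2^2+\xi\eta^2,$$
where
$\Psi=\psi_1\psi_2\psi_1+\eta\psi_1\psi_2+\xi\psi_2\psi_1+\eta\zeta\psi_1+\xi\zeta\psi_2$.
The difference is
$$\zeta(\psi_1^2+\xi^2-\psi_2^2-\eta^2)=\zeta(q_1^{-1}-q_2^{-1}).$$
Since $q_2-q_1=(x_3-x_1)(tx_2+h)$, we obtain (\ref{r4}).
\end{proof}

\subsection{}
Let $\HH$ be the $R$-subalgebra of $\bigoplus_\lambda\End(V_\lambda)$ generated by
the $x_i$ and the $T_i$. Choose a reduced word for each $w\in S_n$, and let $T_w$ be
the corresponding product of the $T_i$.

\begin{proposition}\label{free}
\begin{enumerate}
\item The $T_w$ form an $R$-basis of $\HH$, and $\HH/(t,h)\HH\simeq\Z S_n$.
\item If $R\to F$ is admissible, then
$\HH\otimes_RF\simeq\bigoplus_\lambda\End_F(V_\lambda\otimes F)$.
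\item There is an $R$-linear form $\tau:\HH\to R$ such that the pairing $\tau(ab)$
is symmetric and unimodular.
\end{enumerate}
\end{proposition}

\begin{proof}
The $x_i$ are diagonal with entries in $R$, so $\mathcal X:=R[x_1,\dots,x_n]$ is a
finite $R$-module. The ideal $(t,h)$ lies in the Jacobson radical of $R$, and hence
$q_i$ is a unit of $\mathcal X$. By (\ref{r1}) and (\ref{r2}),
$T_i\mathcal X\subseteq\mathcal XT_i+\mathcal X$. By (\ref{r3}) and (\ref{r4}), the
Coxeter relations hold up to $\mathcal X$-combinations of shorter words. Induction
on the length of a word gives $\HH=\sum_w\mathcal XT_w$. Thus $\HH$ is a finite
$R$-module.

Modulo $(t,h)$ the $T_i$ satisfy the Coxeter relations, and $x_1=0$,
$x_{i+1}=T_ix_iT_i+T_i$. So $\HH/(t,h)\HH$ is a quotient of $\Z S_n$. By Nakayama's
lemma the $T_w$ span $\HH$.

Let $R\to F$ be admissible. The image of $\HH\otimes F$ in
$\bigoplus_\lambda\End_F(V_\lambda\otimes F)$ contains the projection onto each
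$v_\s$, since this is a polynomial in the $x_i$. It also contains the $\psi_i$, and
therefore all matrix units. The target has dimension $n!$. This proves (2), and the
case $F=\Frac R$ proves (1).

Let $r$ be the number of partitions of $n$. The $R$-module $\HH/[\HH,\HH]$ is
generated by $r$ elements by (1) and Nakayama's lemma, and it has rank $r$ by (2).
Hence it is free. So the standard symmetrizing form of $\Z S_n$ lifts to a trace
$\tau$ on $\HH$. Its Gram determinant is $\pm1$ modulo $(t,h)$, and is thus a unit.
\end{proof}

\subsection{}
Let $\HH_0:=\HH/h\HH$. Denote by $\HH_0^+$ and $\HH_0^-$ the $\Z[[t]]$-spans of the
words of even and of odd length in the generators $x_i,T_i$.

\begin{proposition}\label{graded}
$\HH_0=\HH_0^+\oplus\HH_0^-$, and $\HH_0^+$ is a deformation of $\Z A_n$. For every
odd prime $p$, the algebra $\HH_0^+\otimes\F_p((t))$ is separable.
\end{proposition}

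\begin{proof}
Grade the free $\Z[[t]]$-algebra on the $x_i$ and $T_i$ by declaring all generators
odd. For $h=0$ the relations (\ref{r1})--(\ref{r4}) are homogeneous. Factoring out
these relations and $t$ leaves a graded quotient of $\Z S_n$. It follows that
$$\HH_0^\pm=\sum_{\operatorname{sgn}w=\pm1}\Z[[t]]\,T_w+t\HH_0^\pm .$$
The modules $\HH_0^\pm$ are finitely generated, so by Nakayama's lemma the last
term may be dropped. Now Proposition \ref{free}(1) gives the first assertion. The
second follows from (\ref{adm}), Proposition \ref{free}(2) and Lemma \ref{even}.
\end{proof}

\subsection{Example}\label{example}
For $n=2$ we have $T_1=x_2^{-1}$ and
$$\HH=R[x_2]/\langle(x_2-1)(x_2+1-h)\rangle.$$
The grading requires $h=0$, whereas separability in characteristic $2$ requires
$h\neq0$. The even part $\HH_0^+=\Z[[t]]$ can nevertheless be recovered for all $h$,
as the quotient by $x_2-1$. The next section does the same for every $n$.

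\section{A deformation of $\HH_0^+$ at the prime $2$}\label{two}

Let $O$ be the localization of $R$ at $(2,h)$, and put
$$O_0:=\Z[[t]]_{(2)}\simeq O/hO,\qquad K:=\F_2((t)),\qquad L:=\Frac\F_2[[t,h]].$$
Both $O$ and $O_0$ are local rings with residue field $K$. Write
$\HH_O=\HH\otimes_RO$.

\begin{proposition}\label{second}
There is an $O$-algebra $\Lambda'$, free of finite rank, such that
$\Lambda'/h\Lambda'\simeq\HH_0^+\otimes O_0$ and $\Lambda'\otimes_OL$ is separable.
\end{proposition}

The proof occupies \S\S\ref{blocks}--\ref{oddcase}.

\subsection{}\label{blocks}
Put $\pi_0(X)=X$ and $\pi_j(X)=(X-u_j)(X-u_{-j})$ for $0<j<n$. The product of these
polynomials annihilates every $x_i$. By Lemma \ref{contents}(2), $u_a-u_b$ is a unit
of $O$ whenever $|a|\neq|b|$, so the $\pi_j$ are pairwise comaximal in $O[X]$.
Choose $f_j\in O[X]$ congruent to $1$ modulo $\pi_j$ and to $0$ modulo the other
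$\pi_l$. Then $f_j(x_i)\in\HH_O$ is the projection onto the span of those $v_\s$
with $|c_i(\s)|=j$. Modulo $h$ and $\pi_0\cdots\pi_{n-1}$ we have
$$f_j(X)\equiv\prod_{0\leq l<n,\ l\neq j}\frac{X^2-\bar u_l^2}{\bar u_j^2-\bar u_l^2}.$$
Therefore $f_j(x_i)$ is even modulo $h$. For a sequence
$\mathbf j=(j_1,\dots,j_n)$, put $e(\mathbf j)=\prod_if_{j_i}(x_i)$.

Let $m_c(\lambda)$ be the number of cells of $\lambda$ of content $c$. These numbers
determine $\lambda$. Call $\beta=(m_j(\lambda)+m_{-j}(\lambda))_{j\geq1}$ the
{\it type} of $\lambda$. For each type $\beta$, let $e_\beta$ be the sum of those
$e(\mathbf j)$ in which every $j\geq1$ occurs $\beta_j$ times. It acts as $1$ on the
$V_\lambda$ of type $\beta$ and as $0$ on the others. So the $e_\beta$ are
orthogonal central idempotents with sum $1$, and they are even modulo $h$.

Fix $\beta$, and put $B=\HH_Oe_\beta$ and $\bar B=B/hB=\bar B^+\oplus\bar B^-$.
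These modules are projective over local rings, hence free. It suffices to find a
free $O$-algebra $\Lambda_\beta$ such that
\begin{equation}\label{goal}
\Lambda_\beta/h\Lambda_\beta\simeq\bar B^+,\qquad
\Lambda_\beta\otimes_OL\text{ is separable},
\end{equation}
for then we may take $\Lambda'=\bigoplus_\beta\Lambda_\beta$.

For $\lambda$ of type $\beta$ put $d_j=m_j(\lambda)-m_{-j}(\lambda)$. When $j\geq0$,
both $m_j-m_{j+1}$ and $m_{-j}-m_{-j-1}$ are $0$ or $1$. Hence
\begin{equation}\label{walk}
d_0=0,\qquad|d_{j+1}-d_j|\leq1,\qquad d_j\equiv\beta_j\pmod 2\quad(j\geq1).
\end{equation}

\subsection{}\label{evencase}
Suppose that all $\beta_j$ are even. By (\ref{walk}) all $d_j$ vanish. So there is
only one partition $\lambda$ of type $\beta$, and it is self-conjugate. Thus
$B\otimes\Frac R$ is a full matrix algebra. Let $\chi$ be its matrix trace. We first
exhibit $y\in B$ with $\chi(y)=1$.

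Let $a_1>\dots>a_s\geq0$ be the arm lengths of the diagonal cells of $\lambda$. Let
$\mathbf j$ be the concatenation, for $r=1,\dots,s$, of the words
$$(0,1,1,2,2,\dots,a_r,a_r).$$
Let $I$ be the set of positions at which one of the pairs $(l,l)$, $l\geq1$, begins.
Consider a standard tableau whose sequence of absolute contents is $\mathbf j$.
Consecutive entries have different contents, so each pair $(l,l)$ puts one entry on
each of the diagonals $l$ and $-l$. The cells of a diagonal are filled in order.
Hence the $r$-th zero is in the cell $(r,r)$, and the pair $(l,l)$ of the $r$-th
word occupies the cells $(r,r+l)$ and $(r+l,r)$, in either order. Conversely, all
$2^{|I|}$ such fillings are standard.

Now put
$$y:=e(\mathbf j)\prod_{i\in I}x_{i+1}T_i\in B.$$
The transpositions $\sigma_i$, $i\in I$, are disjoint. So in the expansion of $y$ by
(\ref{ops}), any term involving some $\psi_i$ has zero diagonal. Summing the
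remaining term over the $2^{|I|}$ tableaux gives
$$\chi(y)=\prod_{i\in I}\left(\frac{u_{j_i}}{u_{j_i}-u_{-j_i}}
+\frac{u_{-j_i}}{u_{-j_i}-u_{j_i}}\right)=1.$$

The form $\tau$ of Proposition \ref{free}(3) is unimodular on $B$. Let
$(b_\nu)$ and $(b_\nu^*)$ be dual $O$-bases. On the matrix algebra $B\otimes\Frac R$
we have $\chi=c\tau$ for a scalar $c$. The tensor $\sum b_\nu\otimes b_\nu^*$ does
not depend on the basis, so it equals $c\sum_{i,j}E_{ij}\otimes E_{ji}$ in terms of
matrix units. Consequently
$$\varepsilon:=\tau(y)\sum_\nu b_\nu y\otimes b_\nu^*\in B\otimes_OB$$
satisfies $(b\otimes1)\varepsilon=\varepsilon(1\otimes b)$ for all $b\in B$. Its
image under multiplication is $\tau(y)c\chi(y)=\chi(y)^2=1$. This proves that $B$ is
separable over $O$.

In particular the graded algebra $\bar B\otimes K$ is separable, and by Lemma
\ref{even} so is $\bar B^+\otimes K$. The algebra
$\Lambda_\beta:=\bar B^+\otimes_{O_0}O$ therefore satisfies (\ref{goal}).

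\subsection{}\label{oddcase}
Otherwise, let $j$ be the least index with $\beta_j$ odd, say $\beta_j=2a+1$. By
(\ref{walk}), $d_j=\pm1$ for every $\lambda$ of type $\beta$. Put
$$z:=\Big(\sum_{i=1}^nx_if_j(x_i)-a(u_j+u_{-j})\Big)e_\beta\in B.$$
On $V_\lambda$ this element acts as the scalar
$m_ju_j+m_{-j}u_{-j}-a(u_j+u_{-j})$. This is $u_j$ if $d_j=1$, and $u_{-j}$ if
$d_j=-1$. Hence $z$ is central in $B$, and $\pi_j(z)=0$.

The image $\bar z\in\bar B$ is odd, because $\bar u_j+\bar u_{-j}=0$. Its square is
$\bar u_j^2$, a unit of $O_0$. Therefore $\bar B^-=\bar B^+\bar z$, and
\begin{equation}\label{split}
\bar B\simeq\bar B^+\otimes_{O_0}O_0[X]/\langle X^2-\bar u_j^2\rangle,\qquad
\bar B/(\bar z-\bar u_j)\bar B\simeq\bar B^+.
\end{equation}
Lift a basis of $\bar B^+$ to elements $b_\nu\in B$. By (\ref{split}) and Nakayama's
lemma, the $b_\nu$ and the $b_\nu z$ together form an $O$-basis of $B$. In other
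words, $B$ is free over $O[z]\simeq O[X]/\langle\pi_j\rangle$. It follows that
$$\Lambda_\beta:=B/(z-u_j)B$$
is free over $O$. Its reduction modulo $h$ is $\bar B^+$ by (\ref{split}). Finally,
$\Lambda_\beta\otimes L$ is a quotient of $\HH\otimes L$, which is separable by
(\ref{adm}) and Proposition \ref{free}(2). Thus (\ref{goal}) holds, and Proposition
\ref{second} is proved. \qed

\subsection{Example}
For $n=8$, the partitions of type $(3,2,1,0,\dots)$ are $(4,4)$, $(4,3,1)$,
$(3,3,1,1)$ and their conjugates. Here $j=1$, and the quotient by $z-u_1$ retains
the three partitions just listed. So $\Lambda_\beta\otimes L$ is
$M_{14}(L)\oplus M_{70}(L)\oplus M_{56}(L)$.

\section{Separability of $[\Z A_n]_t$}\label{sep}

We now prove Theorem A. Apply Lemma \ref{merge} with $D=\Z$, $\mathfrak m=2\Z$,
$\Lambda=\HH_0^+$ and the algebra $\Lambda'$ of Proposition \ref{second}. For large
$m$ it gives a deformation $\Lambda^{(m)}$ of $\Z A_n$ which is separable over
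$\F_2((t))$.

Let $p\leq n$ be an odd prime. By Proposition \ref{graded}, some test polynomial
takes a non-zero value in $\F_p[[t]]$ on $\HH_0^+$. Its value on $\Lambda^{(m)}$ is
the same modulo $t^m$, and so is non-zero for large $m$. Fix an $m$ which is large
enough for these finitely many primes, and put
$$[\Z A_n]_t:=\Lambda^{(m)}.$$
In characteristic $0$ or $p>n$, Maschke's theorem shows that some test polynomial is
non-zero already at $t=0$. Hence $[\Z A_n]_t\otimes k((t))$ is separable for every
field $k$.

The algebra $[\Z A_n]_t\otimes\Frac\Z[[t]]$ is separable as well, by the test
polynomials. Tits' theorem, applied to $\Z[[t]]\to k((t))$ and to the evaluation
$\Z[[t]]\to\C$ at $t=0$, shows that $[\Z A_n]_t\otimes k((t))$ has the matrix sizes
of $\C A_n$. \qed

\medskip
This is a global solution in the precise sense of \cite{GS97}. Indeed, the ideal of
$\Z[[t]]$ generated by the values of the test polynomials lies in no $p\Z[[t]]$. By
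prime avoidance it contains an element divisible by no prime $p\leq n$, and
inverting this element makes $[\Z A_n]_t$ separable.

\section{Stable deformations of arbitrary group algebras}\label{stable}

In this section $\operatorname{char}k=p$ and $K=k((t))$. If $G$ acts on a finite set
$Y$, then the skew group algebra of the algebra of functions $K^Y$ decomposes as
\begin{equation}\label{skew}
K^Y\rtimes G\simeq\bigoplus_{\eta\in Y/G}M_{|G:G_\eta|}(KG_\eta),
\end{equation}
where $G_\eta$ is the stabilizer of a point in the given orbit. We prove Theorem B
by degenerating $K^Y$ equivariantly to the group algebra of an elementary abelian
$p$-group.

\subsection{}
Let $H$ run over representatives of the conjugacy classes of subgroups of order $p$,
and put $X=\bigsqcup_HG/H$. Choose isomorphisms $\varphi_H:H\to\F_p$ and coset
representatives $\rho(x)\in G$ for $x\in X$, with $\rho(H)=1$. The function
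$$c(g,x):=\varphi_H(\rho(gx)^{-1}g\rho(x)),\qquad x\in G/H,$$
satisfies $c(gg',x)=c(g,g'x)+c(g',x)$. Hence $G$ acts on
$$\Gamma:=k[[t]][y_x\mid x\in X]/\langle y_x^p-t^{p-1}y_x\rangle
\qquad\text{by}\qquad g(y_x)=y_{gx}+tc(g,x).$$
Modulo $t$, the algebra $\Gamma$ is $k[C_p^X]$, with group generators $1+y_x$
permuted by $G$. So $\Gamma\rtimes G$ is a deformation of $k[C_p^X\rtimes G]$.

On the other hand, $\Gamma\otimes K=K^Y$, where $Y$ is the set of points all of
whose coordinates $y_x$ lie in $t\F_p$. If $g$ generates $H$ and $x=H$, then
$g(y_x)=y_x+t\varphi_H(g)$, so $g$ fixes no point of $Y$. Thus no element of order
$p$ has a fixed point. All stabilizers have order prime to $p$, and (\ref{skew}) is
separable. This proves (1).

\subsection{}
Let $Y=G/N$ be a group of order $p^r$. Choose a normal series
$Y=Y_0>Y_1>\dots>Y_r=1$ with factors of order $p$, and elements
$g_i\in Y_{i-1}\setminus Y_i$. Every $x\in Y$ is uniquely a product
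$g_1^{\eta_1}\cdots g_r^{\eta_r}$ with $0\leq\eta_i<p$. We regard the $\eta_i$ as
functions $Y\to\F_p$. Computing in $Y/Y_i$ shows that, for $g\in G$, the difference
$\eta_i(gx)-\eta_i(x)$ depends only on $g$ and $\eta_1(x),\dots,\eta_{i-1}(x)$.
Therefore
\begin{equation}\label{tri}
g(\eta_i)=\eta_i+f_{g,i}(\eta_1,\dots,\eta_{i-1}),
\end{equation}
where $f_{g,i}$ is a polynomial over $\F_p$ of degree less than $p$ in each variable.

Put $y_i=t^{p^{i-1}}\eta_i$, and let $\Gamma\subseteq K^Y$ be the $k[[t]]$-algebra
generated by the $y_i$. It is free on the monomials of degree less than $p$ in each
$y_i$, and $y_i^p=t^{(p-1)p^{i-1}}y_i$. Thus $\Gamma/t\Gamma\simeq k[C_p^r]$. Since
$$(p-1)(1+p+\dots+p^{i-2})<p^{i-1},$$
equation (\ref{tri}) gives $g(y_i)-y_i\in t\Gamma$. So $G$ preserves $\Gamma$ and
acts trivially on $\Gamma/t\Gamma$. Hence $\Lambda:=\Gamma\rtimes G$ is a deformation
of $k[G\times C_p^r]$, and by (\ref{skew})
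$$\Lambda\otimes K\simeq M_{p^r}(KN).$$
For $N=1$ this is (2). For (3), let $\Lambda_N$ be a separable deformation of $kN$
over $k[[h]]$. Then apply Lemma \ref{merge} with $D=k$ and
$\Lambda'=M_{p^r}(\Lambda_N\otimes_{k[[h]]}O)$. \qed

\section{A deformation of $U_\chi(\g)$}\label{lie}

Let $e_1,\dots,e_d$ be a basis of $\g$. Let $U$ be the universal enveloping algebra
and $Z$ its center. The elements $\xi_i=e_i^p-e_i^{[p]}-\chi(e_i)^p$ generate a
polynomial subalgebra of $Z$, over which $U$ is free of rank $p^d$
\cite[Chapter 5]{SF}. By definition, $U_\chi(\g)=U/\langle\xi_1,\dots,\xi_d\rangle$.
The algebra $Z$ is finitely generated, say by $z_0=1,z_1,\dots,z_m$. We perturb the
defining relations by central elements:
$$f_i:=\xi_i-\sum_{j=0}^mc_{ij}z_j,\qquad
\Lambda:=U[[t]]/\langle f_1,\dots,f_d\rangle,\qquad c_{ij}\in tk[[t]].$$

\subsection{}
For any choice of the $c_{ij}$, the algebra $\Lambda$ is a deformation of
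$U_\chi(\g)$. To see this, note that if $t$ is a non-zero-divisor on a module $M$ and
$f$ is a non-zero-divisor on $M/tM$, then $t$ is a non-zero-divisor on $M/fM$. The
$\xi_i$ form a regular sequence on $U$, so by induction $\Lambda$ has no
$t$-torsion. It is $t$-adically complete, being a finite module over the noetherian
ring $Z[[t]]$, and $\Lambda/t\Lambda=U_\chi(\g)$. Hence $\Lambda$ is free of rank
$p^d$ over $k[[t]]$. By Nakayama's lemma the map $U\otimes_kk[[t]]\to\Lambda$ is
onto.

\subsection{}
It remains to choose the $c_{ij}$. The algebra $U\otimes\bar k$ is a domain, finite
over its center $Z\otimes\bar k$. So $W=\operatorname{Spec}(Z\otimes\bar k)$ is a
reduced and irreducible variety of dimension $d$, and over its function field
$U\otimes\bar k$ becomes a central division algebra. There is therefore a dense open
set $W^\circ\subseteq W$ which is smooth and over which $U\otimes\bar k$ is an
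Azumaya algebra.

For the moment regard $c=(c_{ij})$ as a point of the affine space of dimension
$M=d(m+1)$ over $\bar k$, and write $f=(f_1,\dots,f_d)$. Call a pair $(w,c)$
{\it bad} if $f(w)=0$ and either $w\notin W^\circ$, or $w\in W^\circ$ and the
differentials of the $f_i$ at $w$ are linearly dependent. For fixed $w$, the
equation $f(w)=0$ imposes $d$ independent conditions on $c$, since $z_0=1$. So the
bad pairs with $w\notin W^\circ$ have dimension at most $(d-1)+(M-d)$. For
$w\in W^\circ$, the values and the differentials of the $f_i$ at $w$ can be
prescribed arbitrarily, since the $z_j$ generate $Z$. So the remaining bad pairs have
dimension at most $d+(M-d-1)$.

Both bounds are less than $M$. Hence there is a non-zero polynomial $\Phi(c)$ over
$\bar k$ which vanishes on all bad pairs, over any extension field. The set
$tk[[t]]$ is infinite, so we can choose the $c_{ij}$ in it with $\Phi(c)\neq0$.

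Let $\Omega$ be an algebraic closure of $\bar k((t))$. By our choice, the zero scheme
of $f$ in $W_\Omega$ is a finite set of reduced points of $W^\circ_\Omega$. Thus
$(U\otimes\Omega)/\langle f_1,\dots,f_d\rangle$ is a finite direct sum of matrix
algebras over $\Omega$. The same then holds for its quotient
$\Lambda\otimes_{k[[t]]}\Omega$, and Theorem C follows. \qed

\section{Acknowledgement}

Several ideas used here come from earlier work. The operators (\ref{ops}) adapt
Young's seminormal form, and the error term in (\ref{r4}) is modelled on the quiver
Hecke algebras of Khovanov--Lauda and Rouquier \cite{KL,R}. Evseev and Mathas
\cite{EM} deform quiver Hecke algebras of type $C$ to semisimple algebras by
separating contents. The parameter $h$ plays the same role here, since in
characteristic $2$ the algebra $\HH_0$ sees only absolute values of contents. The
level one algebras of type $C_\infty$ are related to level two algebras of type
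$A_\infty$ in \cite{BMSS}, and the factorization (\ref{split}) was suggested by
Cohen's splitting of Khovanov's arc algebras in characteristic $2$ \cite{C}. None of
these results is needed in the proofs.

The case $G=C_2$ of Theorem B(2) is an example in \cite{GS97}. Deformations of wreath
products by abelian, dihedral and symmetric groups appear in \cite{GGS}. The
structure of $U$ over its center, on which \S\ref{lie} rests, goes back to
Zassenhaus \cite{Z}.

\end{document}
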